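\documentclass[11pt,reqno]{article}
\usepackage{amsmath, amssymb, a4}

\newtheorem{theorem}{Theorem}[section]
\newcommand{\qed}{\hfill $\Box$}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Dv}{\operatorname{Div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Bb}{{\bf b}}
\newcommand{\Be}{{\bf e}}
\newcommand{\Bg}{{\bf g}}
\newcommand{\Bh}{{\bf h}}
\newcommand{\Bq}{{\bf q}}
\newcommand{\Bv}{{\bf v}}
\newcommand{\Bx}{{\bf x}}
\newcommand{\Bz}{{\bf z}}
\newcommand{\BF}{{\bf F}}
\newcommand{\BI}{{\bf I}}
\newcommand{\BM}{{\bf M}}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof that neutrally coated inclusions in an isotropic
matrix are concentric balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kang, Lee and Sakaguchi proved that a coated inclusion in three dimensions
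which is neutral to all uniform fields consists of concentric balls, if the
matrix is isotropic and the core conducts better than the shell. We give a
short proof which uses no Newtonian or layer potentials and no transmission
conditions. Neutrality produces a divergence-free matrix field supported in
the core, and a single test function then shows that the field in the core is
uniform. A commutator identity yields the rotational symmetry. A supplementary
argument covers the remaining core conductivities, including the insulating
core.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Our aim is a short proof of a theorem of Kang, Lee and Sakaguchi \cite{KLS}: in
an isotropic three-dimensional medium, a coated inclusion which leaves every
uniform field undisturbed is a pair of concentric balls. Throughout, $D$ and
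$\Omega$ are bounded Lipschitz domains in $\R^3$ with
$\overline D\subset\Omega$. We call $D$ the core,
$S:=\Omega\setminus\overline D$ the shell, and $\R^3\setminus\Omega$ the matrix.
The conductivity is
\begin{equation}
\sigma=
\begin{cases}
\sigma_c &\mbox{in } D,\\
\sigma_s &\mbox{in } S,\\
\sigma_m &\mbox{in } \R^3\setminus\Omega,
\end{cases}
\end{equation}
where $\sigma_s$ and $\sigma_m$ are positive numbers, $0\le\sigma_c\le\infty$
and $\sigma_c\ne\sigma_s$. For $j=1,2,3$, let $u_j\in H^1_{\rm loc}(\R^3)$ be
the weak solution of
\begin{equation}\label{cond}
\begin{cases}
\dv(\sigma\nabla u_j)=0 &\mbox{in } \R^3,\\
u_j(\Bx)-x_j=O(|\Bx|^{-2}) &\mbox{as } |\Bx|\to\infty.
\end{cases}
\end{equation}
If $\sigma_c=\infty$, this means that $u_j$ is constant in $D$, has zero total
flux through $\p D$, and satisfies the equation in $\R^3\setminus\overline D$.
If $\sigma_c=0$, the equation does not determine $u_j$ in $D$, and we take it to
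be harmonic there. The inclusion $(D,\Omega)$ is \emph{neutral to all uniform
fields} if
\begin{equation}\label{neutral}
u_j(\Bx)=x_j \quad\mbox{in } \R^3\setminus\Omega, \qquad j=1,2,3.
\end{equation}

Concentric balls with suitably matched conductivities are neutral. This fact
underlies the coated sphere assemblage of Hashin and Shtrikman \cite{HS} (see
\cite{milton}), and it was read as a form of invisibility by Kerker
\cite{kerker}. In the plane the converse was obtained through complex analysis,
by Milton and Serkov \cite{MS} for $\sigma_c=0,\infty$ and by Kang and Lee
\cite{KL} for finite $\sigma_c$.

In three dimensions the converse was proved in \cite{KLS} for
$\sigma_c>\sigma_s$, when $\p D$ is connected and $\R^3\setminus\overline D$ is
simply connected. That proof derives integral representations of the $u_j$,
constructs a scalar potential by the Stokes theorem, and compares the one-sided
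traces of the gradients $\nabla u_j$ on $\p D$. It arrives at an over-determined
problem in the shell, which is solved with angular derivatives and an ordinary
differential equation. The topological hypothesis was relaxed to connectedness
of $S$ in \cite{JKLS}.

Recently Ji, Kang and Lee \cite{JKL} settled the problem for anisotropic
matrices, in all dimensions and for $0<\sigma_c<\infty$. After normalizing the
$u_j$ with the help of energy bounds, they compute the mean field in the core
and subtract the gradient of a combination of the Newtonian potentials of $D$
and $\Omega$. They prove that the remainder vanishes by unique continuation, an
orthogonality relation and an energy identity, and they identify the shapes
through an obstacle problem. For an isotropic matrix this last step can be
replaced with \cite[Section 4]{KLS}, and the combination is the shortest earlier
proof that we know.

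We work only with the perturbation $\Bv=(u_1,u_2,u_3)^T-\Bx$, and show that it
solves the first order over-determined problem
\begin{equation}\label{over}
\begin{cases}
\curl\Bv=0,\quad \dv\Bv=k &\mbox{in } S,\\
\Bv=0 &\mbox{on } \p\Omega,\\
\Bv=a\Bx+\Bb &\mbox{on } \p D,
\end{cases}
\end{equation}
where $a$ and $k$ are numbers and $\Bb$ is a constant vector. The following
theorems are proved.

\begin{theorem}\label{thm:over}
Suppose that $\R^3\setminus\overline D$ is connected. If \eqref{over} has a
solution $\Bv\in H^1(S;\R^3)$ with $(a,k)\neq(0,0)$, then $D$ and $\Omega$ are
concentric balls.
\end{theorem}

\begin{theorem}\label{thm:main}
Suppose that $\R^3\setminus\overline D$ is connected and
$\sigma_s<\sigma_c\le\infty$. If $(D,\Omega)$ is neutral to all uniform fields,
then $D$ and $\Omega$ are concentric balls.
\end{theorem}

Theorem \ref{thm:main} contains the main theorem of \cite{KLS} (Theorem 1.2
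there). Each component of $\R^3\setminus\overline D$ has a boundary point on
$\p D$ and therefore meets $S$, so our hypothesis also holds whenever $S$ is
connected. Thus Theorem \ref{thm:over}, applied to $\Bv=\nabla w$, contains
\cite[Theorem 1.1]{KLS}, which concerns the equation $\Delta w=k\ne0$ with the
same boundary values for $\nabla w$.\footnote{If $\nabla w$ is only assumed to be
continuous on $\overline S$, it still belongs to $H^1(S)$. Indeed, it is
harmonic and has the boundary values of a smooth function, so it is the
variational solution of that Dirichlet problem.}

The simplification comes from the matrix field $\BM$ in \eqref{M}. It is
divergence-free in the whole space and vanishes outside the core, so one test
function gives the uniformity of the field in the core. No potential has to be
constructed or subtracted, and neither the mean field in the core nor the traces
of $\nabla u_j$ are needed. The symmetry is then read off from $\dv\Bv$, without
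solving any equation.

Several ingredients are due to others. Unique continuation of a divergence and
a curl across $\p\Omega$ is applied to an auxiliary potential in \cite{KLS}, and
the argument for the divergence reappears in \cite{JKL}. Identity
\eqref{energy} is the one reached at the end of \cite[Section 2.2]{KLS}; it is
the derivation that is different. The term which we add to the current to form
$\BM$ comes from the null Lagrangian of the translation method of Murat, Tartar,
Lurie and Cherkaev (see \cite{milton, KM}). Finally, when $\Bv=\nabla w$, the
components of the field $\Bx\times\Bv$ used below are the angular derivatives of
\cite{KLS}.

The same matrix field also handles the opposite ordering of the conductivities.

\begin{theorem}\label{thm:low}
Theorem \ref{thm:main} remains true for $0\le\sigma_c<\sigma_s$.
\end{theorem}

For $\sigma_c>0$ this is the isotropic case of \cite[Theorem 1.2]{JKL}. The
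insulating core is not covered by the theorems of \cite{KLS, JKL}.

The rest of the paper has three sections. In section \ref{sec:reduce} we reduce
Theorem \ref{thm:main} to Theorem \ref{thm:over}, and in section \ref{sec:proof}
we prove the latter. Section \ref{sec:low}, which is not needed for these two
results, proves Theorem \ref{thm:low}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Reduction to the over-determined problem}\label{sec:reduce}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Assume that $(D,\Omega)$ is neutral to all uniform fields and that
$E:=\R^3\setminus\overline D$ is connected. Dividing $\sigma$ by $\sigma_s$, we
may take $\sigma_s=1$. We write $(\nabla\Bv)_{ij}=\p_jv_i$, and denote by $\Dv$
the row-wise divergence of a matrix field, by $\BI$ the identity matrix, and by
${\bf A}:{\bf B}$ the sum $\sum a_{ij}b_{ij}$. Derivatives are taken in the sense
of distributions, and identities between functions hold almost everywhere. Note
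that $\p D$ and $\p\Omega$ have measure zero.

By \eqref{cond} and \eqref{neutral}, the field $\Bv=(u_1,u_2,u_3)^T-\Bx$ belongs
to $H^1(\R^3;\R^3)$, vanishes outside $\Omega$, and satisfies
\begin{equation}\label{eqv}
\Dv\big(\sigma(\BI+\nabla\Bv)\big)=0
\end{equation}
in $\R^3$ (in $E$ if $\sigma_c=\infty$). We prove two facts:
\begin{itemize}
\item[(i)] $\curl\Bv=0$ and $\dv\Bv=\sigma_m-\sigma$ in $E$.
\item[(ii)] If $\sigma_c>1$, then $\Bv=a\Bx+\Bb$ in $D$ for a constant vector
$\Bb$, where
\begin{equation}\label{a}
a:=\frac{\sigma_m-\sigma_c}{\sigma_c+2}
\qquad (a:=-1 \mbox{ if } \sigma_c=\infty).
\end{equation}
\end{itemize}
They say that $\Bv$ solves \eqref{over} with $k=\sigma_m-1$. Since
$\sigma_c\ne1$, the numbers $a$ and $k$ are not both zero. So Theorem
\ref{thm:main} follows from (i), (ii) and Theorem \ref{thm:over}.

\subsection{Proof of (i)}

We have $\sigma=1$ in the shell and $\nabla\Bv=0$ in the matrix. Hence
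$\sigma\nabla\Bv=\nabla\Bv$ in $E$, and \eqref{eqv} becomes
\[
\Delta\Bv+\nabla\sigma=0 \quad\mbox{in } E.
\]
Taking the curl and the divergence, we see that $\curl\Bv$ and $\dv\Bv+\sigma$
are harmonic in $E$, and so real analytic by Weyl's lemma. Outside
$\overline\Omega$ they equal $0$ and $\sigma_m$, respectively. Since $E$ is
connected, they have these values throughout $E$.

\subsection{Proof of (ii)}

If $\sigma_c=\infty$, then $\Bv+\Bx$ is constant in $D$ by definition. For
$\sigma_c<\infty$, define
\begin{equation}\label{M}
\BM:=\sigma(\BI+\nabla\Bv)-(\nabla\Bv)^T+(\dv\Bv-\sigma_m)\BI
\quad\mbox{in } \R^3.
\end{equation}
Since $\Dv\big((\nabla\Bv)^T\big)=\nabla\dv\Bv$, equation \eqref{eqv} gives
$\Dv\BM=0$ in $\R^3$. By (i),
\[
\BM=\nabla\Bv-(\nabla\Bv)^T+(\dv\Bv+\sigma-\sigma_m)\BI=0 \quad\mbox{in } E.
\]
Put $\Bz:=\Bv-a\Bx$. Since $\sigma_c(1+a)+2a-\sigma_m=0$ by \eqref{a}, we have
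\begin{equation}\label{Mcore}
\BM=\sigma_c\nabla\Bz-(\nabla\Bz)^T+(\dv\Bz)\BI \quad\mbox{in } D.
\end{equation}
A compactly supported divergence-free $L^2$ field is orthogonal to the gradient
of every $H^1_{\rm loc}$ function. We apply this to the rows of $\BM$ and the
components of $\Bz$. Using
$|\nabla\Bz|^2-(\nabla\Bz)^T:\nabla\Bz=|\curl\Bz|^2$, we obtain
\begin{equation}\label{energy}
0=\int_{\R^3}\BM:\nabla\Bz
=\int_D \Big[(\sigma_c-1)|\nabla\Bz|^2+|\curl\Bz|^2+(\dv\Bz)^2\Big].
\end{equation}
If $\sigma_c>1$, it follows that $\Bz$ is constant in $D$, which is (ii).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{thm:over}}\label{sec:proof}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Extend $\Bv$ by $a\Bx+\Bb$ in $D$ and by $0$ outside $\Omega$. Then
$\Bv\in H^1(\R^3;\R^3)$ has compact support, and
\[
\curl\Bv=0, \qquad \rho:=\dv\Bv=3a\chi_D+k\chi_S \quad\mbox{in } \R^3,
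\]
where $\chi$ denotes the characteristic function. Integration gives
$3a|D|+k|S|=0$, so $a$ and $k$ are nonzero and of opposite signs. Moving the
origin to $-\Bb/a$, we may assume that $\Bv=a\Bx$ in $D$.

The field $\Bq:=\Bx\times\Bv$ belongs to $H^1(\R^3;\R^3)$ and vanishes outside
$S$, so its components belong to $H^1_0(S)$. Since $\curl\Bv=0$, we have
$\Delta\Bv=\nabla\rho$ and
\begin{equation}\label{comm}
\Delta\Bq=2\curl\Bv+\Bx\times\Delta\Bv=\Bx\times\nabla\rho
\quad\mbox{in } \R^3.
\end{equation}
We use this identity twice. In $S$ the function $\rho$ is constant, so $\Bq$ is
harmonic there, and hence $\Bq=0$ everywhere. Then \eqref{comm} gives
$\Bx\times\nabla\rho=0$ in all of $\R^3$. The components of $\Bx\times\nabla$
generate the rotations about the origin, so $\rho$ is invariant under these
rotations.

Up to null sets, $D=\{\rho=3a\}$ and $\Omega=\{\rho\ne0\}$. Each of the two
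domains is the interior of its closure, so both are rotation invariant, and each
is a ball or a spherical shell centered at the origin. Since
$\R^3\setminus\overline D$ is connected, $D$ is a ball. Then $\Omega$ contains
the origin, and it is a ball too. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cores of lower conductivity}\label{sec:low}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now prove Theorem \ref{thm:low}. Let $0\le\sigma_c<\sigma_s=1$. In section
\ref{sec:reduce} the sign of $\sigma_c-1$ was used only after \eqref{energy}, so
it suffices to show that $\BF:=\chi_D\nabla\Bz$ vanishes.

Put $\Bh:=\curl\Bv=\chi_D\curl\Bz$ and $p:=\chi_D\dv\Bz$. By (i) and
\eqref{Mcore},
\[
\BM=(\sigma_c-1)\BF+\nabla\Bv-(\nabla\Bv)^T+p\BI \quad\mbox{in } \R^3,
\]
so that $\Dv\BM=0$ reads $(\sigma_c-1)\Dv\BF=\curl\Bh-\nabla p$. Taking Fourier
transforms and writing $\Be=\xi/|\xi|$, we get
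\[
(\sigma_c-1)\widehat\BF\Be=\Be\times\widehat\Bh-\widehat p\,\Be.
\]
The two terms on the right are orthogonal, and $\Be\cdot\widehat\Bh=0$ because
$\Bh$ is a curl. Hence
$|\widehat\Bh|^2+|\widehat p|^2=(\sigma_c-1)^2|\widehat\BF\Be|^2$. We insert
this in \eqref{energy} by Plancherel's theorem and divide by $\sigma_c-1$, to
find
\begin{equation}\label{fourier}
\int_{\R^3}\big(|\widehat\BF|^2-|\widehat\BF\Be|^2\big)\,d\xi
+\sigma_c\int_{\R^3}|\widehat\BF\Be|^2\,d\xi=0.
\end{equation}
This is a Fourier form of the last integral identity in \cite[Section 4]{JKL}.
Both integrands are nonnegative, so $\BF=0$ if $\sigma_c>0$.

If $\sigma_c=0$, then \eqref{fourier} shows that each row of $\widehat\BF(\xi)$
is parallel to $\xi$. So the rows of $\BF$ are curl-free in $\R^3$, and
$\BF=\nabla\Bg$ for some $\Bg\in H^1_{\rm loc}(\R^3;\R^3)$. Since $\BF=0$ in the
connected set $E$, we may take $\Bg=0$ there, and then
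$\Bg\in H^1_0(D;\R^3)$. In $D$ the field $\Bg$ differs by a constant from the
harmonic field $\Bz$. Therefore $\Bg=0$, and again $\BF=0$. \qed

\begin{thebibliography}{99}

\bibitem{HS} Z. Hashin and S. Shtrikman, A variational approach to the theory of
the effective magnetic permeability of multiphase materials, J. Appl. Phys. 33
(1962), 3125--3131.

\bibitem{JKL} Y.-G. Ji, H. Kang, and H. Lee, A characterization of confocal
ellipsoids by Newtonian potentials and neutral inclusion problem,
arXiv:2612.29029 (2026).

\bibitem{JKLS} Y.-G. Ji, H. Kang, X. Li, and S. Sakaguchi, Neutral inclusions,
weakly neutral inclusions, and an over-determined problem for confocal
ellipsoids, arXiv:2001.04610 (2020).

\bibitem{KL} H. Kang and H. Lee, Coated inclusions of finite conductivity neutral
to multiple fields in two-dimensional conductivity or anti-plane elasticity,
European J. Appl. Math. 25 (2014), 329--338.

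\bibitem{KLS} H. Kang, H. Lee, and S. Sakaguchi, An over-determined boundary value
problem arising from neutrally coated inclusions in three dimensions, Ann. Sc.
Norm. Super. Pisa Cl. Sci. (5) 16 (2016), 1193--1208. Section and theorem
numbers refer to arXiv:1501.07465.

\bibitem{KM} H. Kang and G. W. Milton, Bounds on the volume fractions of two
materials in a three dimensional body from boundary measurements by the
translation method, arXiv:1206.0631 (2012).

\bibitem{kerker} M. Kerker, Invisible bodies, J. Opt. Soc. Am. 65 (1975),
376--379.

\bibitem{milton} G. W. Milton, {\sl The Theory of Composites}, Cambridge
University Press, 2002.

\bibitem{MS} G. W. Milton and S. K. Serkov, Neutral coated inclusions in
conductivity and anti-plane elasticity, Proc. R. Soc. Lond. A 457 (2001),
1973--1997.

\end{thebibliography}
\end{document}
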